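\documentclass[11pt,envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{fullpage}

\title{Weighted Bipartite Edge Coloring via Stable Matchings:\\ Within One Color of the Chung--Ross Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the {\sc weighted bipartite edge coloring} problem, the edges of a bipartite multigraph have weights in $(0,1]$. They must be colored so that, at every vertex, the edges of each color weigh at most $1$ in total. Suppose that the edges at each single vertex can be packed into $m$ unit bins. Chung and Ross conjectured in 1991 that $2m-1$ colors suffice. To our knowledge, the best bound valid for all $m$ has been $\lceil 2.2223m\rceil$, due to Khan and Singh.

We prove that $2m$ colors suffice for every $m$, and we obtain a polynomial-time $2$-approximation algorithm. We also prove the conjectured bound $2m-1$ whenever the total weight at each vertex is at most $m-1$. In the remaining case we fall short of the conjecture by one color. Our algorithm builds each color class by deferred acceptance. As in classified stable matching, every participant divides its applicants into classes with lower and upper quotas. Here the classes set aside a reserve that makes up for the capacity lost to indivisible edges.
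\end{abstract}

\section{Introduction}

Consider a switching network with three stages, known as a Clos network. Every input switch and every output switch has $m$ external links of unit capacity, and is joined to each middle switch by one internal link of unit capacity. A connection enters through an external link, leaves through another, and needs a certain amount of bandwidth. It cannot be split, so it has to pass through a single middle switch. How many middle switches are needed to route every set of connections that the external links can carry?

If every connection takes up a whole link, K\"onig's edge coloring theorem says that $m$ middle switches are enough. The question becomes harder when the bandwidths differ. An internal link may then be too full for the next connection and still have much of its capacity unused. Moreover, a route is lost as soon as this happens on either of its two internal links.

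To state the problem formally, let $G$ be a bipartite multigraph with edge set $E$ and weights $w:E\to(0,1]$. We call its two sides \emph{left} and \emph{right}. The vertices stand for the input and output switches, the edges for the connections, and the colors for the middle switches. We write $E(x)$ for the set of edges at a vertex $x$, and $w(X)$ for the total weight of a set $X$ of edges.

\begin{definition}
A coloring of $E$ is \emph{proper} if, for every vertex $x$ and every color, the edges of $E(x)$ with that color have total weight at most $1$.
\end{definition}

\begin{definition}
Throughout the paper, $m$ is the least integer such that, for every vertex $x$, the weights of the edges in $E(x)$ can be packed into $m$ bins of size $1$. We also put $n=\max_x w(E(x))$.
\end{definition}

Clearly $n\le m$, and every proper coloring uses at least $m$ colors. Chung and Ross~\cite{CR} conjectured that a proper coloring with $2m-1$ colors always exists. Their statement is about Clos networks; for the graph formulation see~\cite{NV,FS,KS}.

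\subsubsection*{Our Results}

Our main result shows that the factor $2$ in the conjecture is attained for every $m$. There is no lower-order term and no restriction on the weights or on the edge multiplicities.

\begin{theorem}\label{thm:main}
Every weighted bipartite multigraph has a proper coloring with at most $2m$ colors. Such a coloring can be found in polynomial time, without knowing $m$. In particular, {\sc weighted bipartite edge coloring} has a $2$-approximation algorithm.
\end{theorem}

The last color can be saved when every vertex has one unit of capacity to spare. This unit may be scattered over the $m$ bins in any way.

\begin{theorem}\label{thm:exact}
If $n\le m-1$, then there is a proper coloring with at most $2m-1$ colors.
\end{theorem}

\begin{corollary}\label{cor:speed}
Let $m\ge2$. Every weighted bipartite multigraph has a coloring with $2m-1$ colors in which each color has weight at most $1+\frac{1}{m-1}$ at each vertex.
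\end{corollary}

We do not prove the Chung--Ross conjecture in full. When $m-1<n\le m$, our bound exceeds it by one.

Our algorithm shares the use of deferred acceptance and class quotas with Huang's work on classified stable matching~\cite{Huang}. There, an institute divides its applicants into classes with lower and upper quotas. During the proposal process it holds back enough room for the classes that are still short, and the correctness of the process is shown by counting over the classes. We let every vertex act as an institute whose applicants are its edges. Its classes are pairs of edges of nearly equal weight, and exactly one edge of each pair is held back. When a color is closed at a vertex before it is full, an edge that was held back accounts for the unused room. A capacity on total weight is not a laminar quota, so the theorems of~\cite{Huang} do not apply directly, and we prove what we need about the proposal process. The only outside result we use is K\"onig's theorem~\cite{Konig}: the edges of a bipartite multigraph of maximum degree at most $K$ can be partitioned into $K$ matchings, in polynomial time.

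Section~2 presents the algorithm and proves Theorem~\ref{thm:main}. Section~3 proves Theorem~\ref{thm:exact} and its corollary. Section~4 concludes.

\subsection{Related Work}

Melen and Turner~\cite{MT} showed that $2m-1$ colors suffice when no weight exceeds $1/2$. For arbitrary weights, Du, Gao, Hwang and Kim~\cite{DGHK} proved the bound $41m/16+O(1)$, and Correa and Goemans~\cite{CG} improved it to $2.548m+o(m)$. Feige and Singh~\cite{FS} obtained $\lceil 2.25n\rceil$, and Khan and Singh~\cite{KS} obtained $\lceil 2.2223m\rceil$. Ngo and Vu~\cite{NV} proved the conjecture for $m=2$ and gave instances that need $\lceil 5m/4\rceil$ colors. Sannyasi~\cite{San} gave better bounds for special graphs, such as trees with parallel edges.

A recent preprint of Gajjala and Khan~\cite{GK} is devoted to asymptotically optimal bounds. Our goal is a different one, namely a bound that holds for every $m$. We do not claim that $2$ is the right constant for large $m$.

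Several of our ingredients are borrowed. The first step of our algorithm is that of Feige and Singh~\cite{FS}, also used in~\cite{KS}, and Inequalities~(\ref{eq:1}) and~(\ref{eq:2}) below are of the kind used in their analysis. These algorithms go on to color the remaining edges greedily, and this is the step we replace. Grouping the edges at a vertex by weight goes back to Melen and Turner~\cite{MT}. Building one color class at a time as a stable matching, with opposite preferences on the two sides, is the method of Galvin~\cite{Galvin}. We use the deferred acceptance algorithm of Gale and Shapley~\cite{GS} in the fixed-point form of Fleiner~\cite{Fleiner}. Accepting the longest feasible initial segment of a preference list is the cutoff rule familiar from matching under constraints; see Kamada and Kojima~\cite{KK}. The function $\varphi$ in Lemma~\ref{lem:count} comes from the bin packing bound of Martello and Toth~\cite{MaTo}.

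\section{An Algorithm with $2m$ Colors}

The algorithm takes the number $K$ of colors as a parameter. In this section we analyze it for $K=2m$.

We first sort the edges by weight, breaking ties in a fixed way. We write $e\succ f$, and say that $e$ is \emph{heavier} than $f$, if $e$ comes before $f$ in this order. Thus $e\succ f$ implies $w(e)\ge w(f)$.

Here is the plan. Some heavy edges are colored in advance by K\"onig's theorem. The others are colored in $K$ rounds, one round for each color. An edge that is never colored must be refused in every round by one of its two ends. We design the preferences so that the two ends together cannot refuse it $K$ times.

\paragraph{Edges colored in advance.}
Start with $F=\emptyset$ and scan the edges from the heaviest to the lightest. Add an edge to $F$ if each of its ends has fewer than $K$ edges of $F$ so far. Then partition $F$ into $K$ matchings, and give the $c$-th matching color $c$. Let $F_c(x)$ be the set of edges of $F$ at $x$ with color $c$. It has at most one element.

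Put $N=E\setminus F$ and $N(x)=N\cap E(x)$. An end $x$ of an edge $e\in N$ is an \emph{owner} of $e$ if, for every color $c$, the set $F_c(x)$ contains an edge heavier than $e$.

\paragraph{Classes.}
Each vertex $x$ lists $N(x)$ as $e_1\succ e_2\succ\cdots$ and forms the classes $\{e_1,e_2\}$, $\{e_3,e_4\}$, and so on. If $|N(x)|$ is odd, the last edge is left alone. The two edges of a class are \emph{mates} at $x$.

We declare each edge of $N$ to be \emph{early} at one of its ends and \emph{late} at the other, subject to the following quota.
\begin{quote}
\textbf{Class quota}: every class of every vertex $x$ contains exactly one edge that is early at $x$.
\end{quote}
Lemma~\ref{lem:mate} shows that this can be done.

\paragraph{Preferences.}
Vertex $x$ ranks $N(x)$ as follows. First come its early edges, from the heaviest to the lightest. Then come its late edges, from the lightest to the heaviest.

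\paragraph{Rejections.}
In round $c$, the \emph{room} at $x$ is $1-w(F_c(x))$. An edge of $N(x)$ is \emph{oversized} at $x$ if its weight exceeds the room. Suppose that a set $X\subseteq N$ is on offer. Vertex $x$ \emph{rejects} an edge $e\in X\cap N(x)$ in either of two cases:
\begin{itemize}
\item $e$ is oversized at $x$;
\item the edges of $X\cap N(x)$ that are not oversized at $x$, and that $x$ ranks at least as high as $e$, have total weight greater than the room.
\end{itemize}
In other words, $x$ discards the oversized edges and keeps the longest initial segment of the others that fits. Let $R^c_{\rm left}(X)$ be the set of edges of $X$ rejected by their left ends, and define $R^c_{\rm right}(X)$ likewise. Both sets can only grow when $X$ grows.

Figure~\ref{fig:alg} gives the algorithm. Lines 6--8 are deferred acceptance. The left vertices propose the edges they keep from $X$, and the edges rejected on the right are removed from $X$.

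\begin{figure}[h]
\hrule
\begin{tabbing}
\hspace{20pt}\=\hspace{16pt}\=\hspace{16pt}\=\kill
Initialization\\
1:\>Choose $F$ and color it with the colors $1,\dots,K$;\\
2:\>Declare each edge of $N$ early at one end and late at the other, respecting the class quota;\\
3:\>$S:=N$; \quad // the uncolored edges\\
Algorithm\\
4:\>\textbf{For} $c=1$ \textbf{To} $K$\\
5:\>\>$X:=S$;\\
6:\>\>\textbf{Repeat}\\
7:\>\>\>$Y:=S\setminus R^c_{\rm left}(X)$; \quad $X:=S\setminus R^c_{\rm right}(Y)$;\\
8:\>\>\textbf{Until} Line 7 leaves $X$ unchanged;\\
9:\>\>Give color $c$ to the edges of $X\cap Y$; \quad $S:=S\setminus(X\cap Y)$;\\
10:\>\textbf{If} $S=\emptyset$ \textbf{Then} return the coloring \textbf{Else} report failure.
\end{tabbing}
\hrule
\caption{The algorithm with $K$ colors.}
\label{fig:alg}
\end{figure}

\subsection{Correctness of the Algorithm}

We begin with two lemmas about the initialization.

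\begin{lemma}\label{lem:owner}
Every edge $e\in N$ has an owner, and $w(e)\le 1/3$.
\end{lemma}

\begin{proof}
When $e$ was scanned, one of its ends $x$ already had $K$ edges of $F$. These edges are heavier than $e$ and receive distinct colors, so $x$ is an owner of $e$. Including $e$, there are $K+1=2m+1$ edges at $x$ of weight at least $w(e)$. In a packing of $E(x)$ into $m$ bins, three of them share a bin. Hence $w(e)\le1/3$.\qed
\end{proof}

\begin{lemma}\label{lem:mate}
The class quota can be met. When it is met, the following holds at every vertex $x$. If $a$ and $g$ are early at $x$ and $a\succ g$, then $a$ has a mate $a'$ at $x$, this mate is late at $x$, and $a'\succ g$.
\end{lemma}

\begin{proof}
Form an auxiliary graph on $N$ by joining two edges whenever they are mates at some vertex. An edge has at most one mate at its left end and at most one at its right end. So the auxiliary graph is a union of two matchings, and is therefore bipartite. Declare the edges in one part early at their left ends, and the edges in the other part early at their right ends. This meets the quota.

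For the second statement, $a$ is not the last edge in the list of $x$, so it has a mate $a'$. By the quota, $a'$ is late at $x$, and thus $a'\ne g$. The edges $a$ and $a'$ are consecutive in the list and $g$ comes after $a$. So $g$ comes after both.\qed
\end{proof}

Next we describe the outcome of a round. Let $X$ and $Y$ be the sets used in Line 9 of round $c$. We say that a left vertex \emph{refuses} an edge in round $c$ if it rejects that edge when $X$ is on offer. For a right vertex we use $Y$ instead. Let $A_c(x)$ be the set of edges of $N(x)$ that receive color $c$.

\begin{lemma}\label{lem:round}
In round $c$, Line 7 is executed at most $|S|+1$ times, and the following hold.
\begin{enumerate}[(i)]
\item For every vertex $x$, we have $w(F_c(x))+w(A_c(x))\le1$.
\item Every edge of $S$ that does not receive color $c$ is refused by at least one of its ends.
\item Suppose that $x$ refuses $e$ and that $e$ is not oversized at $x$. Then $A_c(x)\neq\emptyset$, and there is an edge $g\in N(x)$ such that $x$ ranks every edge of $A_c(x)$ above $g$, ranks $g$ at least as high as $e$, and
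\[ w(F_c(x))+w(A_c(x))+w(g)>1 .\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both rejection maps preserve inclusion. Hence so does the map
\[X\mapsto S\setminus R^c_{\rm right}\bigl(S\setminus R^c_{\rm left}(X)\bigr).\]
As we start from $X=S$, the successive values of $X$ form a decreasing chain. This bounds the number of executions.

At the end we have $Y=S\setminus R^c_{\rm left}(X)$ and $X=S\setminus R^c_{\rm right}(Y)$. Consequently,
\[
X\cap Y=X\setminus R^c_{\rm left}(X)=Y\setminus R^c_{\rm right}(Y)
\quad\text{and}\quad
S\setminus(X\cap Y)=R^c_{\rm left}(X)\cup R^c_{\rm right}(Y).
\]
The first chain of equalities says that, on either side, $A_c(x)$ is exactly the initial segment that $x$ keeps from its offer. This proves (i). The last equality proves (ii).

For (iii), let $g$ be the highest-ranking edge that $x$ refuses among those that are not oversized at $x$. It ranks at least as high as $e$. The set $A_c(x)$ consists of the offered edges at $x$ that are not oversized and rank above $g$. Since $g$ is rejected, $w(A_c(x))+w(g)$ exceeds the room. Since $g$ is not oversized, $A_c(x)$ is not empty.\qed
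\end{proof}

By (i), the coloring is proper at all times. It remains to show that every edge is colored. From now on, suppose that some edge $e\in N$ is still uncolored after round $K$, and put $\omega=w(e)\le1/3$. For an end $x$ of $e$, let $D_x$ be the set of rounds in which $x$ refuses $e$, and let $b_x=|D_x|$.

The next lemma is the heart of the proof. It charges each refusal to its own set of edges at $x$.

\begin{lemma}\label{lem:witness}
Let $x$ be an end of $e$. There are pairwise disjoint sets $W_c\subseteq E(x)\setminus\{e\}$, one for each $c\in D_x$, such that $W_c\cap F\subseteq F_c(x)$ and the following hold.
\begin{enumerate}[(i)]
\item $w(W_c)>1-\omega$.
\item Suppose that $e$ is early at $x$. If $e$ is oversized at $x$ in round $c$, then $W_c=F_c(x)$. Otherwise $w(W_c)>1$, and every edge of $W_c$ has weight at least $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
All terms refer to the vertex $x$, and we write $F_c$ and $A_c$ for $F_c(x)$ and $A_c(x)$. Let $c\in D_x$. If $e$ is oversized in round $c$, put $W_c=F_c$. Its weight exceeds $1-\omega$. Otherwise take the edge $g$ given by Lemma~\ref{lem:round}(iii), and consider two cases.

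\begin{itemize}
\item Suppose that $e$ is late, and that $g=e$ or $e\succ g$. Put $W_c=F_c\cup A_c$. Then $w(W_c)>1-w(g)\ge1-\omega$.

\item Suppose that the first case does not apply. We claim that $g$ is early, and that $g=e$ or $g\succ e$. If $e$ is early, this holds because $g$ ranks at least as high as $e$. If $e$ is late, then $g\succ e$. Late edges heavier than $e$ rank below $e$, so again $g$ is early.

The edges of $A_c$ rank above $g$, so they are early and heavier than $g$. Let $P_c$ be the set of their mates. By Lemma~\ref{lem:mate}, $|P_c|=|A_c|\ge1$, and every edge of $P_c$ is late and heavier than $g$.

If $w(F_c)\ge\omega$, put $W_c=F_c\cup A_c\cup P_c$. As $w(P_c)\ge w(g)$, we get $w(W_c)>1$.

If $w(F_c)<\omega$, put $W_c=A_c\cup P_c$. Here $w(F_c)<1/3$, and all edges of $N$ weigh at most $1/3$. So the inequality $w(F_c)+w(A_c)+w(g)>1$ forces $|A_c|\ge2$. Hence $w(P_c)\ge 2w(g)\ge w(g)+w(F_c)$, and again $w(W_c)>1$.

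With either choice, every edge of $W_c$ has weight at least $\omega$.
\end{itemize}

When $e$ is early and not oversized, the second case applies. So (i) and (ii) hold.

It remains to check disjointness. The sets $F_c$ and $A_c$ are pairwise disjoint, and they miss the uncolored edge $e$. The sets $P_c$ are pairwise disjoint subsets of $N$, because distinct edges have distinct mates. Every edge of a set $P_c$ is late and heavier than $e$, so it ranks strictly below $e$, whether $e$ is early or late. On the other hand, we use a set $A_{c'}$ only when all its edges rank above $e$. Therefore $P_c$ misses both $e$ and every set $A_{c'}$ that we use.\qed
\end{proof}

\begin{lemma}\label{lem:count}
Let $x$ be an end of $e$. Then
\begin{align}
b_x(1-\omega)+\omega&\le n, \label{eq:1}\\
b_x(1-\omega)+(K-b_x)\omega+\omega&\le n &&\text{if $x$ is an owner of $e$,}\label{eq:2}\\
b_x+\omega&\le m &&\text{if $e$ is early at $x$,}\label{eq:3}\\
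b_x+(K-b_x)\omega+\omega&\le m &&\text{if $x$ is an owner of $e$ and $e$ is early at $x$.}\label{eq:4}
\end{align}
\end{lemma}

\begin{proof}
Adding up the weights of $e$ and of the sets $W_c$ gives (\ref{eq:1}). If $x$ is an owner, then for each of the $K-b_x$ colors $c\notin D_x$, the set $F_c(x)$ contains an edge of weight at least $\omega$. These edges lie in none of the sets $W_{c'}$. Adding them gives (\ref{eq:2}).

For the other two inequalities, give each edge $f$ the value
\[
\varphi(f)=\begin{cases}
1&\text{if } w(f)>1-\omega,\\
w(f)&\text{if } \omega\le w(f)\le1-\omega,\\
0&\text{if } w(f)<\omega.
\end{cases}
\]
The edges in a unit bin have total value at most $1$. Indeed, if one of them weighs more than $1-\omega$, all the others have value $0$. If none does, no value exceeds the corresponding weight. So the total value of $E(x)$ is at most $m$.

Note that $\varphi(f)\ge w(f)$ whenever $w(f)\ge\omega$. Suppose that $e$ is early at $x$. By Lemma~\ref{lem:witness}, each $W_c$ is either a single edge of weight greater than $1-\omega$, or a set of weight greater than $1$ whose edges all weigh at least $\omega$. In both cases its value is at least $1$. Repeating the two summations above with values in place of weights gives (\ref{eq:3}) and (\ref{eq:4}).\qed
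\end{proof}

We state the last step in a form that can be reused in Section~3.

\begin{lemma}\label{lem:finish}
Let $u$ be an owner of $e$ and let $v$ be its other end. If $K\ge m+n$ and the inequalities of Lemma~\ref{lem:count} hold at $u$ and at $v$, then $b_u+b_v<K$.
\end{lemma}

\begin{proof}
The edge $e$ is early at one of its two ends.
\begin{itemize}
\item Suppose that $e$ is early at $u$. By (\ref{eq:4}) at $u$ and (\ref{eq:1}) at $v$,
\[ b_u(1-\omega)\le m-(K+1)\omega\quad\text{and}\quad b_v(1-\omega)\le n-\omega .\]
Adding these and using $m+n\le K$, we obtain
\[ (b_u+b_v)(1-\omega)\le m+n-(K+2)\omega<K(1-\omega).\]

\item Suppose that $e$ is early at $v$. By (\ref{eq:3}), $b_v<m$. Since $K\ge m+n\ge2n$, Inequality~(\ref{eq:2}) at $u$ gives
\[ b_u(1-2\omega)\le n-(K+1)\omega<n(1-2\omega).\]
As $\omega\le1/3$, it follows that $b_u<n$. Hence $b_u+b_v<n+m\le K$.\qed
\end{itemize}
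\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Let $K=2m$, so that $K\ge m+n$. Suppose that an edge $e$ with ends $u$ and $v$ is never colored. By Lemma~\ref{lem:round}(ii), it is refused in each of the $K$ rounds, so $b_u+b_v\ge K$. This contradicts Lemmas~\ref{lem:owner}, \ref{lem:count} and~\ref{lem:finish}. Thus all edges are colored, and the coloring is proper by Lemma~\ref{lem:round}(i).

We turn to the running time. The initialization takes polynomial time. Once the preference lists are sorted, one execution of Line 7 takes $O(|E|)$ arithmetic operations. So the $K$ rounds take $O(K|E|^2)$ operations.

The algorithm never looks at a packing of $E(x)$, and Lemma~\ref{lem:round} holds for every $K$. We may therefore run it for $K=1,2,\dots$ and return the first complete coloring. We stop at the latest when $K=2m\le2|E|$. Every proper coloring needs at least $m$ colors, so this is a $2$-approximation.\qed

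\section{Saving the Last Color}

In this section we assume that $n\le m-1$ and take $K=2m-1$. The condition $K\ge m+n$ of Lemma~\ref{lem:finish} still holds. What fails is Lemma~\ref{lem:owner}, since an edge of weight greater than $1/3$ may now be left out of $F$. We repair this by changing Line 1.

A vertex has at most $2m$ edges of weight greater than $1/3$. Call it \emph{crowded} if it has exactly $2m$. For a crowded vertex $x$, let $z_x$ be the lightest of these edges.

\begin{lemma}\label{lem:crowded}
Let $x$ be crowded, and let $a\in E(x)$ have weight greater than $1/3$. Then $w(a)<2/3$ and $w(a)+w(z_x)\le1$.
\end{lemma}

\begin{proof}
In a packing of $E(x)$ into $m$ bins, every bin holds exactly two edges of weight greater than $1/3$. So $a$ shares its bin with another edge of weight at least $w(z_x)>1/3$.\qed
\end{proof}

The new Line 1 is as follows. Put all edges of weight greater than $1/3$ into $F$. Then scan the other edges from the heaviest to the lightest, adding an edge if each of its ends has fewer than $K$ edges of $F$ so far. Now every crowded vertex has exactly $K+1$ edges of $F$, all of weight greater than $1/3$. Every other vertex has at most $K$.

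For each crowded vertex $x$, detach $z_x$ from $x$ and attach it to a new vertex on the same side. The resulting multigraph on $F$ has maximum degree at most $K$. Color it by K\"onig's theorem and restore the detached ends. At a crowded vertex $x$ every color appears, and exactly one color $c_x$ appears twice. One of the two edges of $F_{c_x}(x)$ is $z_x$, so Lemma~\ref{lem:crowded} gives $w(F_{c_x}(x))\le1$. Thus the coloring of $F$ is proper. The rest of the algorithm is unchanged.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:exact}.}
Every edge of $N$ has weight at most $1/3$ by construction. When it was scanned, one of its ends had at least $K$ heavier edges of $F$, and these carry all $K$ colors. So the conclusion of Lemma~\ref{lem:owner} holds. Lemmas~\ref{lem:mate} and~\ref{lem:round} are unaffected.

Suppose that an edge $e$ of weight $\omega$ is never colored, and let $x$ be one of its ends. The proof of Lemma~\ref{lem:witness} still applies. It used $|F_c(x)|\le1$ only to conclude from $w(F_c(x))\ge\omega$ that every edge of $F_c(x)$ weighs at least $\omega$. This remains true when $F_c(x)$ has two edges, as both weigh more than $1/3$. Inequalities~(\ref{eq:1}) and~(\ref{eq:2}) follow as before. So do (\ref{eq:3}) and~(\ref{eq:4}) when $x$ is not crowded.

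Now let $x$ be crowded and let $e$ be early at $x$. Then $x$ is an owner of $e$. For $c\ne c_x$, Lemma~\ref{lem:crowded} gives $w(F_c(x))<2/3\le1-\omega$, so $e$ is not oversized at $x$ in round $c$. By Lemma~\ref{lem:witness}, every set $W_c$ with $c\neq c_x$ has weight greater than $1$. The set $W_{c_x}$, if $c_x\in D_x$, has weight greater than $1-\omega$. Adding up weights as in the proof of~(\ref{eq:2}), we get
\[ (b_x-\omega)+(K-b_x)\omega+\omega\le n\le m-1 .\]
This implies (\ref{eq:4}), and hence also (\ref{eq:3}).

So all the inequalities of Lemma~\ref{lem:count} hold at both ends of $e$. By Lemma~\ref{lem:finish}, $e$ is refused in fewer than $K$ rounds. This contradicts Lemma~\ref{lem:round}(ii).\qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:speed}.}
Multiply all weights by $(m-1)/m$. The new instance has total weight at most $m-1$ at every vertex. If it still needs $m$ bins at some vertex, Theorem~\ref{thm:exact} colors it properly with $2m-1$ colors. Otherwise Theorem~\ref{thm:main} does so with $2m-2$ colors. In terms of the original weights, each color has weight at most $m/(m-1)$ at each vertex.\qed

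\section{Conclusion and Future Work}

We have shown that $2m$ middle switches make a three-stage Clos network rearrangeable for arbitrary bandwidths, for every $m$. The conjectured number $2m-1$ is enough if each outer switch has one unit of spare capacity, or if the internal links are faster than the external ones by a factor of $m/(m-1)$.

The main question left is whether the last color can always be saved. With $K=2m-1$ and $n$ close to $m$, the real obstacle is the first case of Lemma~\ref{lem:finish}. It concerns an edge that is early at its owner and late at a vertex of total weight greater than $m-1$. Our analysis has no slack to offer such an edge, and a different choice of the set $F$ may be needed.

It would also be interesting to know whether $2m$ colors suffice, for every $m$, in multigraphs that are not bipartite. We have used bipartiteness three times: for K\"onig's theorem, for the class quota, and for deferred acceptance.

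\end{document}
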